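\documentclass[12pt,leqno]{amsart}

\usepackage[a4paper,left=2cm,top=2cm,right=2cm,bottom=2cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\usepackage{enumitem}
\setenumerate[1]{label=(\roman{*}), ref=(\roman{*})}

\newcommand{\N}{\mathbb N}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\eps}{\varepsilon}
\newcommand{\abs}[1]{\left\vert#1\right\vert}
\newcommand{\norm}[1]{\left\Vert#1\right\Vert}
\newcommand{\nnorm}[1]{\vert\!\vert\!\vert#1\vert\!\vert\!\vert}
\newcommand{\conv}{\mathop{\mathrm{conv}}\nolimits}
\newcommand{\cconv}{\mathop{\overline{\mathrm{conv}}}\nolimits}
\newcommand{\supp}{\mathop{\mathrm{supp}}\nolimits}
\newcommand{\dist}{\mathop{\mathrm{dist}}\nolimits}
\newcommand{\bx}{\mathbf x}
\newcommand{\by}{\mathbf y}
\newcommand{\bz}{\mathbf z}
\newcommand{\bw}{\mathbf w}
\newcommand{\br}{\mathbf r}
\newcommand{\cI}{\mathcal I}
\newcommand{\cM}{\mathcal M}
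\newcommand{\cN}{\mathcal N}
\newcommand{\cF}{\mathcal F}
\newcommand{\cE}{\mathcal E}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{question}[theorem]{Question}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\begin{document}

\title{Coreflexive spaces and the diametral diameter two property}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We construct a Banach space $X$ with a monotone basis such that every point of its unit sphere is a super $\Delta$-point and $X^{**}/X$ is reflexive. Thus the diametral diameter two property can hold in a space which, together with all of its successive duals, is strongly regular and contains neither $c_0$ nor $\ell_1$. We also show that $\ell_1$ is finitely representable in every Banach space whose unit vectors are all $\Delta$-points.
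\end{abstract}

\maketitle

\section{Introduction}\label{section:introduction}

This note concerns the isomorphic structure of Banach spaces in which every unit vector is a $\Delta$-point. All spaces are real and non-zero. We write $B_X$, $S_X$ and $X^*$ for the unit ball, the unit sphere and the dual of a Banach space $X$. A \emph{slice} of $B_X$ is a non-empty intersection of $B_X$ with an open half-space.

\begin{definition}[\cite{AHLP,MPRZ}]
A point $x\in S_X$ is called
\begin{enumerate}
\item a \emph{Daugavet point} if $\sup_{y\in S}\norm{x-y}=2$ for all slices $S$ of $B_X$;
\item a \emph{$\Delta$-point} if this holds for all slices containing $x$.
\end{enumerate}
Using non-empty relatively weakly open subsets of $B_X$ in place of slices, one obtains \emph{super Daugavet points} and \emph{super $\Delta$-points}.
\end{definition}

A space has the \emph{Daugavet property} if all of its unit vectors are Daugavet points, the \emph{diametral local diameter two property} (DLD2P) if they are all $\Delta$-points, and the \emph{diametral diameter two property} (DD2P) if they are all super $\Delta$-points \cite{BLR}. The DLD2P goes back to Ivakhno and Kadets \cite{IK}. It is equivalent to the inequality $\norm{Id-P}\geq2$ for all rank-one projections $P$.

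A space with the Daugavet property contains $\ell_1$ \cite{KSSW}, and a central problem of the subject is to decide what the weaker diametral notions imply about the isomorphic type of a space (see the introduction of \cite{MPRZ}). A single point implies very little. Every infinite dimensional space has an equivalent norm with a $\Delta$-point \cite{AALMPPV}, and Haller, Langemets, Perreau and Veeorg \cite{HLPV} found an equivalent norm on $\ell_2$ with a super Daugavet point.

The situation changes when the whole sphere consists of $\Delta$-points. If $X$ has the DLD2P, then both $X$ and $X^*$ fail the Radon--Nikod\'ym property \cite{AHNTT}, and the standard examples are built from spaces with the Daugavet property by taking sums or by renorming \cite{IK,AHNTT}. One could therefore expect such a space to contain at least one of $c_0$ and $\ell_1$. Our main result shows that it can instead be very close to reflexive. Recall that $X$ is \emph{coreflexive} if $X^{**}/X$ is reflexive.

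\begin{theorem}\label{thm:main}
There exists a coreflexive Banach space $X$ with a monotone basis and with the DD2P. The closed span $Y\subset X^*$ of the biorthogonal functionals has the DD2P as well, and both $X^*/Y$ and $Y^*/X$ are reflexive.
\end{theorem}

A space is \emph{strongly regular} if each of its non-empty closed bounded convex subsets contains convex combinations of slices of arbitrarily small diameter.

\begin{corollary}\label{cor:main}
There exists a Banach space $X$ with the DD2P such that each of the spaces $X,X^*,X^{**},\dots$ is strongly regular and contains neither $c_0$ nor $\ell_1$.
\end{corollary}

The closest result that we know of in the literature is due to L\'opez-P\'erez and Rueda Zoca \cite{LR}, who build on \cite{GMS}. For each $\eps>0$ they obtain a strongly regular space in which all non-empty relatively weakly open subsets of the ball have diameter at least $2-\eps$. They ask whether these sets can all have radius exactly one in a strongly regular space \cite[Question~3]{LR}. This is a weak consequence of the DD2P, so Corollary~\ref{cor:main} includes a positive answer.

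The quotient $X^{**}/X$ in Theorem~\ref{thm:main} cannot be made separable, since $X$ would then have the Radon--Nikod\'ym property. There is also a local restriction.

\begin{proposition}\label{prop:type}
If $X$ has the DLD2P, then $\ell_1$ is finitely representable in $X$.
\end{proposition}

We build the space of Theorem~\ref{thm:main} one coordinate at a time. At step $n$ we take a unit vector $x$ and a functional $f$ norming it, and arrange that $x+e_n$ and $f-2e_n^*$ have norm almost one. Each new vector is, apart from its last coordinate and a controlled remainder, an average of older ones, and the same goes for functionals. This defines two Markov chains. Their minimal boundary points play the role of the branches in the James tree space, and we need upper $\ell_2$-estimates across different branches. Imposed everywhere, such estimates would conflict with the bounds for $x+e_n$ and $f-2e_n^*$. So we impose them only on certain good coordinates, and we use auxiliary variables to force every branch to end up in the good coordinates.

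Several ingredients are classical. Inductive constructions of this kind appear in \cite{BD} and, for the Daugavet equation, in \cite{Kadets}. The use of $\ell_2$-estimates across branches comes from \cite{James,LS}. The interpolation step follows \cite{DFJP}, which is also used in \cite{GMS,LR}. Our treatment of the chains is an elementary form of Martin boundary theory \cite{Doob}.

The paper is organized as follows. Section~\ref{section:type} contains the short proof of Proposition~\ref{prop:type}. In Section~\ref{section:construction} we construct the norm, and in Section~\ref{section:ends} we study the associated chains. Theorem~\ref{thm:main} and its corollary are proved in Section~\ref{section:weak}.

We regard $\R^n$ as a subspace of $c_{00}$, with unit vectors $e_k$ and truncations $P_n$. The standard scalar product is denoted by a dot, and $\delta_i$ is the indicator function of a point $i$.

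\section{\texorpdfstring{$\Delta$}{Delta}-points and sign matrices}\label{section:type}

Call a finite matrix of signs $(\eps_{ij})$ \emph{attainable} in $X$ if for every $\delta>0$ there are $x_i\in B_X$ and $f_j\in B_{X^*}$ with $\eps_{ij}f_j(x_i)>1-\delta$ for all $i,j$.

\begin{proof}[Proof of Proposition~\ref{prop:type}]
It suffices to prove that every $m\times n$ sign matrix is attainable. The matrix of ones is attainable, so we only need to change the sign of one entry in an attainable matrix. After permuting rows and columns and changing their signs, we may assume that this is the entry $(1,1)$ and that the first row and the first column consist of ones.

Let $0<t<1/2$, choose $x_i$ and $f_j$ for $\delta=t^2$, and put
\[
x:=(1-t)x_1+\frac tm\sum_ix_i,\qquad f:=(1-t)f_1+\frac tn\sum_jf_j.
\]
Then $\norm x>1-t^2$ and $f(x)>1-3t^2$. As $x/\norm x$ is a $\Delta$-point, there is $y\in B_X$ with $f(y)>1-3t^2$ and $\norm{x-y}>2-2t^2$. Take $g\in S_{X^*}$ norming $x-y$. Then $g(y)<-1+2t^2$ and $g(x)>1-2t^2$. It follows that $g(x_i)>1-2mt$ and $f_j(y)>1-3nt$ for all $i,j$. Since $t$ is arbitrary, replacing $x_1$ by $y$ and $f_1$ by $g$ finishes the proof.
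\end{proof}

\section{Construction of the norm}\label{section:construction}

\subsection{Decorated vectors}

We first introduce the auxiliary variables. On the compact convex set $K:=[-1,1]^\N$, let
\[
q(a):=1-\sum_{k\geq1}2^{-k}a(k)^2\quad\text{and}\quad d_k(a,b):=\max_{i\leq k}\abs{a(i)-b(i)}.
\]
For each $k$, fix a finite partition of unity $\Psi_k$ on $K$, made of $C^\infty$ functions $\psi$ of the first $k$ coordinates, such that each set $\{\psi>0\}$ has $d_k$-diameter at most $2^{-k}$. For $I\subset\Psi_k$ put $\varphi_I:=\sum_{\psi\in I}\psi$. Choose $0<\eta_k\leq16^{-k}$ so small that for all $I\subset\Psi_k$,
\begin{equation}\label{eq:eta}
\eta_k\varphi_I\text{ is $16^{-k}$-Lipschitz in each coordinate, and }\tfrac128^{-k}q+\eta_k\varphi_I\text{ is concave.}
\end{equation}

A \emph{state} is a triple $s=(k,m,I)$ with $1\leq k\leq m$ and $I\subset\Psi_k$. We call $k$ its \emph{order} and $m$ its \emph{date}. To $s$ we attach the non-negative concave function
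\[
\Lambda_s:=8^{-k}\eta_k^{-1}q+\varphi_I,
\]
which does not depend on the date. Let $\cI_n$ be the finite set consisting of $1,\dots,n$ and of the states of date at most $n$. Elements of $\R^{\cI_n}$ will appear in two dual roles, as \emph{labels} $\lambda$ and as \emph{prices} $p$. We call $\lambda(s)$ the \emph{weight} of the state $s$, and write
\[
\Lambda[\lambda](a):=\sum_{k}\lambda(k)a(k)+\sum_s\lambda(s)\Lambda_s(a),\qquad \hat p:=(p(1),\dots,p(n),0,0,\dots).
\]
The set
\[
\Omega_n:=\{p\in\R^{\cI_n}\colon \hat p\in K\text{ and }p(s)\leq\Lambda_s(\hat p)\text{ for all states }s\in\cI_n\}
\]
is a closed convex neighborhood of $0$. Let $H(\lambda):=\sup_{p\in\Omega_n}\lambda\cdot p$. Then $H(\lambda)=\max_K\Lambda[\lambda]$ if all weights of $\lambda$ are non-negative, and $H(\lambda)=\infty$ otherwise. Moreover, if $p\in\Omega_n$ and $\lambda\cdot p=H(\lambda)$, then
\begin{equation}\label{eq:slack}
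\hat p\text{ maximizes }\Lambda[\lambda],\quad\text{and}\quad p(s)=\Lambda_s(\hat p)\text{ whenever }\lambda(s)>0.
\end{equation}

A \emph{decorated vector} is an element $\bx=(x,t,\lambda,p)$ of $V_n:=\R^n\times\R\times\R^{\cI_n}\times\R^{\cI_n}$. Its components are called its vector, \emph{mass}, label and price, and we also write $\lambda(\bx)$ and $p(\bx)$ for the last two. Its \emph{reflection} is $\check\bx:=(-x,t,\lambda,p)$. We equip $V_n$ with the non-degenerate symmetric form
\[
[\bx,\bx']:=tt'+\lambda\cdot p'+\lambda'\cdot p-x\cdot x'.
\]
The \emph{polar} of a cone $C\subset V_n$ is $C^\circ:=\{\bx'\colon[\bx,\bx']\geq0\text{ for all }\bx\in C\}$. We define a sublinear function by $L(\bx):=t+H(\lambda)$ if $t\geq0$ and $p\in t\Omega_n$, and $L(\bx):=\infty$ otherwise.

We identify $V_{n-1}$ with a subspace of $V_n$ as follows. Vectors and labels are extended by zero. Prices are extended by
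\[
p(n):=0,\qquad p(n,n,I):=0,\qquad p(k,n,I):=p(k,n-1,I)\quad(k<n).
\]
This embedding preserves the form. Let $\Pi\colon V_n\to V_{n-1}$ be its adjoint, so that $[\bx,\bx']=[\bx,\Pi\bx']$ for $\bx\in V_{n-1}$ and $\bx'\in V_n$. The map $\Pi$ restricts vectors and prices. In a label, it deletes the entry $n$ and the states of order $n$, and it adds the weight of $(k,n,I)$ to that of $(k,n-1,I)$ for $k<n$. Extension maps $\Omega_{n-1}$ into $\Omega_n$, and restriction maps $\Omega_n$ into $\Omega_{n-1}$. Hence $H$ and $L$ are unchanged by the embedding, and $L(\Pi\bx)\leq L(\bx)$.

\subsection{The induction}

The construction has two \emph{sides}: $+$ for vectors and $-$ for functionals. A definition without superscripts is to be made on each side separately. At level $n$ we will define mutually polar, reflection invariant cones $C_n^\pm\subset V_n$ and put
\begin{equation}\label{eq:norm}
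\norm x:=\inf\{L(\bx)\colon \bx\in C_n^+\text{ has vector }x\}\qquad(x\in\R^n).
\end{equation}
The dual norm is denoted by $\norm\cdot_*$. A \emph{norming pair} is a pair $(x,f)$ with $\norm x=\norm f_*=x\cdot f=1$.

\begin{definition}\label{defn:lifting}
A \emph{lifting} of a norming pair $(x,f)$ in $\R^m$ consists of $\by^\pm=(y^\pm,1,\lambda^\pm,p^\pm)\in C_m^\pm$ with $H(\lambda^\pm)\leq1/2$ such that
\[
y^+=(1+H(\lambda^+))x,\quad y^-=(1+H(\lambda^-))f,\quad p^\pm\in\theta^\pm\Omega_m,\quad\lambda^\mp\cdot p^\pm=\theta^\pm H(\lambda^\mp),
\]
where $\theta^+:=1$ and $\theta^-:=1+H(\lambda^-)$.
\end{definition}

Partition $\{2,3,\dots\}$ into infinite sets $\N_{m,i}\subset(m,\infty)$, where $m,i\in\N$. When level $m$ is complete, we fix a sequence $(x_{m,i},f_{m,i})_i$ which is dense in the set of norming pairs in $\R^m$. We now describe level $n$. Proposition~\ref{prop:induction} will show that the induction can be continued.

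\medskip\noindent\emph{Step 1: nodes.} If $n\in\N_{m,i}$, let $\by_n^\pm=(y_n^\pm,1,\lambda_n^\pm,p_n^\pm)\in C_m^\pm$ be a lifting of $(x_{m,i},f_{m,i})$, with constants $\theta_n^\pm\in[1,3/2]$, and put
\[
c_n^+:=1+H(\lambda_n^+),\qquad c_n^-:=-2(1+H(\lambda_n^-)).
\]
For $n=1$, put $\by_1^\pm:=(0,1,0,0)$ and $c_1^\pm:=\theta_1^\pm:=1$. The \emph{positions} of $n$ are
\[
a_n^\pm:=\hat p_n^\mp/\theta_n^\mp\in K.
\]
By \eqref{eq:slack}, $a_n^\pm$ maximizes $\Lambda[\lambda_n^\pm]$. Let
\[
\ell_n:=8^{-n}\delta_n+\eta_n\delta_{(n,n,\emptyset)},\qquad\text{so that}\qquad\Lambda[\ell_n](a)=8^{-n}(a(n)+q(a)).
\]
The new \emph{nodes} are
\[
\bw_n^\pm:=(y_n^\pm+c_n^\pm e_n,\ 1,\ \lambda_n^\pm+\ell_n,\ p)\in V_n
\]
and their reflections $\bw_{-n}^\pm$. Here $p$ agrees on $\cI_{n-1}$ with the price of $\by_n^\pm\in V_{n-1}$, while $p(n):=0$ and $p(s):=\theta_n^\pm\Lambda_s(a_n^\mp)$ for states $s$ of date $n$. Thus $p\in\theta_n^\pm\Omega_n$.

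\medskip\noindent\emph{Step 2: chains.} Let $\Gamma:=\Z\setminus\{0\}$. For $n\in\N_{m,i}$, Step~5 of level $m$ allows us to fix a decomposition
\[
\by_n=\sum_{\beta\in\Gamma,\ \abs\beta\leq m}Q(n,\beta)\bw_\beta+\br_n,
\]
where $Q(n,\beta)\geq0$ and $\br_n$ is a \emph{remainder} of level $m$, as defined in that step. The other values $Q(n,\beta)$ are zero. For $n=1$ take $Q(1,\cdot):=0$ and $\br_1:=\by_1$. Put $Q(-n,-\beta):=Q(n,\beta)$ and $\br_{-n}:=\check\br_n$. The mass of $\br_\gamma$ is $\kappa(\gamma):=1-\sum_\beta Q(\gamma,\beta)\geq0$. Define functions on $\Gamma$ recursively by
\begin{equation}\label{eq:green}
G_\gamma:=\delta_\gamma+\sum_\beta Q(\gamma,\beta)G_\beta.
\end{equation}
By induction, $\sum_\beta G_\gamma(\beta)\kappa(\beta)=1$ and $G_\gamma(k)+G_\gamma(-k)\leq1$. For a function $\xi$ on $\Gamma$, let $u(\xi)$ be the sequence with coordinates $c_k(\xi(k)-\xi(-k))$. Writing $w_\gamma$ and $r_\gamma$ for the vectors of $\bw_\gamma$ and $\br_\gamma$, we get by induction
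\begin{equation}\label{eq:chain}
\begin{gathered}
w_\gamma=u(G_\gamma)+\sum_\beta G_\gamma(\beta)r_\beta,\qquad \hat p(\bw_\gamma)=\sum_\beta G_\gamma(\beta)\hat p(\br_\beta),\\
\lambda(\bw_\gamma)=\sum_\beta G_\gamma(\beta)\big(\ell_{\abs\beta}+\lambda(\br_\beta)\big).
\end{gathered}
\end{equation}
Let $U_n:=\conv\{u(G_\gamma)\colon\abs\gamma\leq n\}$. This is a symmetric convex body in $[-3,3]^n$, and $P_{n-1}U_n=U_{n-1}$.

\medskip\noindent\emph{Step 3: letters.} On the side $\pm$, an integer $i$ is \emph{$(g,m)$-good} if $i>m$ and $\lambda_i^\pm(s)>0$ for some state $s$ of order at least $g$ and date at most $m$. A family of subsets of $\N$ is \emph{$g$-scattered} if
\begin{align*}
d_g(a_i^\pm,a_j^\pm)&>2^{-g}\quad\text{for $i,j$ in different members of the family,}\\
d_g(a_i^\mp,a_j^\mp)&\leq2^{-g}\quad\text{for $i,j$ in the same member.}
\end{align*}
In particular its members are disjoint. Fix $\eps:=1/200$. A \emph{letter of order $g$} is a finite sum
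\[
\sigma=\eps\sum_l\alpha_lS_l,\qquad\sum_l\alpha_l^2\leq1,\qquad S_l\in U_n,
\]
such that the supports of the $S_l$ form a $g$-scattered family and, for a single $m$, consist of $(g,m)$-good integers. We count $0$ as a letter of every order. The set $\Sigma_n$ of all letters is symmetric. It is compact, since there are only finitely many possible families of supports. We have $P_{n-1}\Sigma_n=\Sigma_{n-1}\subset\Sigma_n$. Put
\[
\cN_n:=U_n\cup\Sigma_n\quad\text{and}\quad A_n:=\max\{z^+\cdot z^-\colon z^\pm\in\cN_n^\pm\}\geq1.
\]

\medskip\noindent\emph{Step 4: an auxiliary norm.} For $x\in\R^n$ and $j\in\Z$, let
\begin{equation}\label{eq:aux}
\norm x_{j}:=\inf\Big\{2^j\max_{z\in\cN_n^-}z\cdot(x-x')+2^{-j}t\colon t\geq0,\ x'\in t\conv\cN_n^+\Big\},\qquad
\nnorm x^2:=\sum_{j\in\Z}\norm x_j^2.
\end{equation}
These norms extend those of level $n-1$, and $P_{n-1}$ is contractive for them. Let $B_n^+$ be the unit ball of $\nnorm\cdot$ and $B_n^-$ the dual unit ball. Then
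\begin{equation}\label{eq:interp}
\cN_n^\pm\subset2\sqrt{A_n}\,B_n^\pm.
\end{equation}
Indeed, $\norm z_j\leq\min\{2^jA_n,2^{-j}\}$ for $z\in\cN_n^+$, so $\nnorm z^2\leq\frac83A_n$. For $z\in\cN_n^-$ we have $z\cdot x\leq\max\{2^jA_n,2^{-j}\}\norm x_j$, and we choose $j$ with $\sqrt{A_n}\leq2^{-j}<2\sqrt{A_n}$.

\medskip\noindent\emph{Step 5: cones.} The \emph{generators} of level $n$ are the following elements of $V_n$:
\begin{itemize}
\item the nodes $\bw_\gamma$ with $\abs\gamma\leq n$;
\item the \emph{plain} generators $(\sigma,5,0,0)$ with $\sigma\in\Sigma_n$;
\item the \emph{transitions} $(\sigma,2,\delta_{s'}-\delta_s,0)$ from $s=(k,m,I)$ to $s'=(k,m',I')$, where $m\leq m'\leq n$ and $\sigma$ is a letter of order at most $k$ supported in $\{i\colon m<i\leq m',\ \varphi_{I'}(a_i)=1\}$.
\end{itemize}
Let $W_n$ be the convex cone that they generate. Let $Z_n$ be the cone of all $(x,t,\lambda,p)\in V_n$ such that $t\geq0$, all weights of $\lambda$ vanish, and
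\[
x\in tB_n,\qquad\abs{\lambda(k)}\leq16^{-k}t,\qquad\abs{p(k)}\leq16^kt\qquad(k\leq n).
\]
The prices of states are not restricted in $Z_n$. Testing one component at a time gives $(Z_n^+)^\circ\subset Z_n^-$. Finally, put
\[
C_n^+:=(W_n^++Z_n^+)\cap(W_n^-)^\circ\quad\text{and}\quad C_n^-:=W_n^-+(W_n^++Z_n^+)^\circ.
\]
The elements of mass one form a compact base of $W_n^\pm$, and the other summands are closed cones with non-negative masses. So both sums are closed, and $C_n^+$ and $C_n^-$ are mutually polar by the bipolar theorem. Both are reflection invariant, and $C_n^\pm\subset W_n^\pm+Z_n^\pm$.

A \emph{remainder} is a non-negative combination of plain generators, transitions and elements of $Z_n$. With $R_n:=\conv(\Sigma_n\cup B_n)$, every remainder $(x,t,\lambda,p)$ satisfies, for all $k$,
\begin{equation}\label{eq:remainder}
x\in tR_n,\quad\abs{\lambda(k)}\leq16^{-k}t,\quad\abs{p(k)}\leq16^kt,\quad\sum_s\abs{\lambda(s)}\leq t,\quad\sum_{s\text{ of order }k}\lambda(s)=0.
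\end{equation}
By \eqref{eq:chain} and \eqref{eq:remainder}, we have $w_\gamma\in u(G_\gamma)+R_n$. For the same reason, every element of $W_n+Z_n$ satisfies $\abs{\lambda(k)}\leq(8^{-k}+16^{-k})t$, and its weights of order $k$ add up to at most $\eta_kt$. Since $2/7+2/15<1/2$, it follows that
\begin{equation}\label{eq:H}
H(\lambda)\leq t/2\quad\text{whenever }(x,t,\lambda,p)\in W_n+Z_n\text{ and }H(\lambda)<\infty.
\end{equation}

\subsection{Consistency of the construction}

The main point is that generators of opposite sides pair non-negatively. This is what the transitions and the good integers are designed for.

\begin{proposition}\label{prop:induction}
The following hold at every level $n$:
\begin{enumerate}
\item\label{item:nested} if $n\geq2$, then $C_{n-1}^\pm\subset C_n^\pm$ and $\Pi C_n^\pm\subset C_{n-1}^\pm$;
\item\label{item:compatible} $W_n^\pm\subset C_n^\pm$;
\item\label{item:bound} $A_n\leq64$;
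\item\label{item:lifting} formula \eqref{eq:norm} defines a norm on $\R^n$, and every norming pair has a lifting.
\end{enumerate}
\end{proposition}

\begin{proof}
We assume the statements for all earlier levels.

\ref{item:nested}. We have $W_{n-1}^\pm\subset W_n^\pm$, $Z_{n-1}^+\subset Z_n^+$ and $\Pi Z_n^+\subset Z_{n-1}^+$. Moreover,
\begin{equation}\label{eq:project}
\Pi W_n^\pm\subset C_{n-1}^\pm.
\end{equation}
Indeed, $\Pi$ fixes the older nodes and sends $\bw_n$ to $\by_n$. It sends transitions between states of order $n$ to $(0,2,0,0)$, and all other plain generators and transitions to generators of level $n-1$. Since $\Pi$ is the adjoint of the embedding, these inclusions give \ref{item:nested} on the side $+$. The other side follows by polarity.

\ref{item:compatible}. We must show that $[\bz,\bz']\geq0$ for any two generators of opposite sides. For $n=1$ this is immediate: the only letter is $0$, the nodes have vectors $\pm e_1$, and their prices are non-negative and differ by at most $1$ between two states. So let $n\geq2$. By \eqref{eq:project} we may assume that neither generator belongs to level $n-1$. Note that $A_n\leq A_{n-1}+9\leq73$.

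Suppose first that neither generator is a node. It is enough to prove that letters $\sigma=\eps\sum\alpha_lS_l$ and $\sigma'=\eps\sum\alpha_j'S_j'$ of opposite sides satisfy
\begin{equation}\label{eq:star}
\abs{\sigma\cdot\sigma'}\leq\eps A_n\leq1.
\end{equation}
We may assume that the order of $\sigma'$ is at least that of $\sigma$. By the definition of scattered families, the support of each $S_j'$ then meets the support of at most one $S_l$. The terms of $\sigma'$ which meet $S_l$ add up to $t_l$ times a letter, where $t_l\geq0$ and $\sum t_l^2\leq1$. Hence $\abs{\sigma\cdot\sigma'}\leq\eps A_n\sum\abs{\alpha_l}t_l\leq\eps A_n$.

Next consider two new nodes. We have $w_n^+\cdot w_n^-=-y_n^+\cdot y_n^-$ and $\ell_n\cdot p(\bw_n^\pm)\geq0$. Therefore
\[
[\bw_n^+,\bw_n^-]\geq[\check\by_n^+,\by_n^-]\geq0\quad\text{and}\quad[\bw_{-n}^+,\bw_n^-]\geq[\by_n^+,\by_n^-]\geq0.
\]

By reflection invariance, it remains to pair $\bw:=\bw_n^\mp$ with a plain generator or a transition of the side $\pm$. Write $w$ and $p$ for the vector and the price of $\bw$, and put $\by:=\by_n^\mp$, $y:=y_n^\mp$, $\theta:=\theta_n^\mp$ and $a:=a_n^\pm$. Recall that $p(s)\leq\theta\Lambda_s(a)$ for all $s$, with equality at date $n$, and that $\by$ pairs non-negatively with all generators of level $n-1$ on the side $\pm$.

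Consider a plain generator whose letter $\sigma$ has order $g$ and has $n$ in its support. Since $n$ is good, there is a state $s$ of order $k\geq g$ with $\lambda_n^\pm(s)>0$ whose date precedes $\supp\sigma$. By \eqref{eq:slack}, $p(s)=\theta\Lambda_s(a)$. Pairing $\by$ with the transition from $s$ to $s':=(k,n-1,\Psi_k)$ with letter $P_{n-1}\sigma$ gives
\[
y\cdot\sigma\leq2+p(s')-p(s)\leq2+\theta\big(\Lambda_{s'}(a)-\Lambda_s(a)\big)\leq4.
\]
Thus $w\cdot\sigma\leq4+9\eps\leq5$, as required.

Finally, consider a transition from $s=(k,m,I)$ to $s'=(k,n,I')$ with letter $\sigma$. We need
\begin{equation}\label{eq:transition}
w\cdot\sigma\leq2+p(s')-p(s).
\end{equation}
If $m=n$, then $\sigma=0$ and $p(s)-p(s')\leq\theta\leq2$. So let $m<n$. If $n\notin\supp\sigma$, we pair $\by$ with the transition from $s$ to $(k,n-1,I')$ with the same letter, and use $p(k,n-1,I')\leq p(s')$.

If $n\in\supp\sigma$, write $\sigma=\sigma'+\eps\alpha_lS_l$ with $n\in\supp S_l$. Put $I'':=\{\psi\in I'\colon\psi(a)=0\}$ and $s'':=(k,n-1,I'')$. For $i\in\supp\sigma'$ we have $d_k(a_i^\pm,a)>2^{-k}$, so the functions in $I'\setminus I''$ vanish at $a_i^\pm$. Hence there is a transition from $s$ to $s''$ with letter $\sigma'$, and
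\[
y\cdot\sigma'\leq2+p(s'')-p(s).
\]
As $\varphi_{I'}(a)=1$ and $\varphi_{I''}(a)=0$, we have $p(s')=\theta\Lambda_{s''}(a)+\theta\geq p(s'')+1$. On the other hand, $w\in U_n^\mp+R_n^\mp$, so $\abs{w\cdot S_l}\leq146$ by \eqref{eq:interp}. Therefore $w\cdot\sigma\leq y\cdot\sigma'+1$, and \eqref{eq:transition} follows.

\ref{item:bound}. By \ref{item:compatible} and \eqref{eq:H}, the vector of a node has scalar product at most $3$ with the vector of an opposite node, and at most $5$ with an opposite letter. By \eqref{eq:interp} and \eqref{eq:star}, scalar products between $R_n^+$ and $R_n^-$ are at most $2\sqrt{A_n}$. Since $w_\gamma-u(G_\gamma)\in R_n$, scalar products between $U_n^\pm$ and $\Sigma_n^\mp$, and hence between $U_n^\pm$ and $R_n^\mp$, are at most $5+2\sqrt{A_n}$. Expanding $w_\gamma^+\cdot w_\beta^-$, we obtain
\[
A_n\leq3+2(5+2\sqrt{A_n})+2\sqrt{A_n}=13+6\sqrt{A_n}.
\]
This forces $A_n\leq64$.

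\ref{item:lifting}. For each $x$ we have $(x,t,0,0)\in C_n^+$ when $t$ is large. On $C_n^+$, vectors and labels are bounded by a multiple of the mass. Hence \eqref{eq:norm} is a norm.

There are $\bz^\pm\in W_n^\pm$ all of whose weights are positive and near which $L$ is finite. To get them, take $\bw_1+\dots+\bw_n$, add small multiples of the transitions with letter $0$ starting at the states $(k,k,\emptyset)$, and add a large multiple of $(0,5,0,0)$.

Let $(x,f)$ be a norming pair. Along a minimizing sequence in \eqref{eq:norm}, the masses are bounded and bounded away from zero, and the labels and $\hat p$ are bounded. The prices of states are bounded above, and pairing with $\bz^-$ bounds them below. So there is $\bx=(x,t,\lambda,p)\in C_n^+$ with $t>0$, $p\in t\Omega_n$ and $t+H(\lambda)=1$.

View $f$ as a functional on $V_n$ acting on the vector component. Then $f\leq L$ on $C_n^+$, and $L$ is finite near $\bz^+\in C_n^+$. By the Hahn--Banach theorem there is a linear functional $F\leq L$ on $V_n$ with $f\leq F$ on $C_n^+$. Like $L$, it does not depend on the vector component. Thus $F-f=[\,\cdot\,,\bx']$ for some $\bx'=(f,t',\lambda',p')\in C_n^-$, and $F\leq L$ gives $p'\in\Omega_n$ and $t'+H(\lambda')\leq1$. Now
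\[
1=x\cdot f\leq tt'+\lambda\cdot p'+\lambda'\cdot p\leq tt'+H(\lambda)+tH(\lambda')\leq t+H(\lambda)=1.
\]
So equality holds throughout. In particular $t'+H(\lambda')=1$. By \eqref{eq:H}, $t'>0$, and the pair $\bx/t$, $\bx'/t'$ is a lifting.
\end{proof}

By Proposition~\ref{prop:induction}~\ref{item:nested}, the norms \eqref{eq:norm} are consistent and the truncations are contractive. Let $X$ and $Y$ be the completions of $c_{00}$ under $\norm\cdot$ and $\norm\cdot_*$. The sequence $(e_n)$ is a monotone basis of both spaces, and each of them is isometrically the closed span of the biorthogonal functionals in the dual of the other. Put $\cN^\pm:=\bigcup_n\cN_n^\pm$.

\begin{lemma}\label{lem:norm}
The spaces $X$ and $Y$ have the following properties:
\begin{enumerate}
\item\label{item:equivalent} $\norm\cdot$ is equivalent to $\nnorm\cdot$, and $\norm\cdot_*$ is equivalent to the norm given by \eqref{eq:aux} with the sides exchanged;
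\item\label{item:letters} $\cN^+$ is bounded in $X$, $\cN^-$ is bounded in $Y$, and letters have norm at most $5$;
\item\label{item:flat} for $n\in\N_{m,i}$, both $\norm{x_{m,i}+e_n}$ and $\norm{f_{m,i}-2e_n}_*$ are at most $1+2\cdot8^{-n}$.
\end{enumerate}
\end{lemma}

\begin{proof}
By \eqref{eq:interp} we have $\cN_n\subset16B_n$, so $x\in32tB_n$ for all $(x,t,\lambda,p)\in C_n$. Applying this to liftings, we see that the unit balls of $\norm\cdot$ and $\norm\cdot_*$ in $\R^n$ lie in $32B_n^+$ and $32B_n^-$ respectively. Hence $\norm\cdot$ and $\nnorm\cdot$ are equivalent. Up to absolute constants, $\nnorm\cdot$ is the real interpolation norm with parameters $(1/2,2)$ between the supremum over $\cN_n^-$ and the gauge of $\conv\cN_n^+$. The duality theorem $(E_0,E_1)_{1/2,2}^*=(E_1^*,E_0^*)_{1/2,2}$ \cite[Theorem~3.7.1]{BL}, whose constants do not depend on the couple, completes the proof of \ref{item:equivalent}. Statement \ref{item:letters} follows, the bound for letters being given by the plain generators.

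For \ref{item:flat}, note that $H(\ell_n)\leq2\cdot8^{-n}$. The node $\bw_n^+$ has vector $c_n^+(x_{m,i}+e_n)$, and $L(\bw_n^+)\leq c_n^++2\cdot8^{-n}$. The node $\bw_n^-$ has vector $\theta_n^-(f_{m,i}-2e_n)$, and every $\bx=(x,t,\lambda,p)\in C_n^+$ with $L(\bx)<\infty$ satisfies
\[
x\cdot w_n^-\leq t+\theta_n^-H(\lambda)+tH(\lambda_n^-+\ell_n)\leq(\theta_n^-+2\cdot8^{-n})L(\bx).\qedhere
\]
\end{proof}

\section{Flows and ends}\label{section:ends}

In this section we fix one side and omit its superscript. The position of $n$ on the opposite side is denoted by $a_n'$. For a function $\xi$ on $\Gamma$, write
\[
(\xi Q)(\beta):=\sum_\gamma\xi(\gamma)Q(\gamma,\beta),\qquad\mu(\xi):=\sum_\gamma\xi(\gamma)\kappa(\gamma),\qquad\check\xi(\gamma):=\xi(-\gamma).
\]
The set of \emph{flows} is
\[
\cM:=\{\xi\geq0\colon\xi Q\leq\xi\text{ and }\mu(\xi)\leq1\},
\]
with the topology of pointwise convergence. It is convex, and it is closed by Fatou's lemma. Since $G_\gamma=\sum_{r\geq0}\delta_\gamma Q^r$, each $G_\gamma$ is a flow.

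Let $\xi^n$ be the restriction of a flow $\xi$ to $\{\abs\gamma\leq n\}$. Then $\vartheta:=\xi^n-\xi^nQ$ is non-negative and supported in $\{\abs\gamma\leq n\}$, and
\begin{equation}\label{eq:riesz}
\xi^n=\sum_\gamma\vartheta(\gamma)G_\gamma,\qquad\sum_\gamma\vartheta(\gamma)=\mu(\xi^n)\leq1.
\end{equation}
Thus $\cM$ is the closed convex hull of $0$ and the $G_\gamma$. In particular it is compact and metrizable. We also see that $\mu(\xi)>0$ for $\xi\neq0$, and that $P_nu(\xi)\in U_n$.

An \emph{end} is an extreme point of $\cM$ with infinite support. If $\xi$ is an end, then $\mu(\xi)=1$, and whenever $\xi$ is a sum of two flows, both are multiples of $\xi$. If $(\xi-\xi Q)(\gamma)=t>0$, then $\xi-tG_\gamma$ would be a flow by \eqref{eq:riesz}, which is impossible. So $\xi Q=\xi$. It follows that every $\zeta$ with $0\leq\zeta=\zeta Q\leq\xi$ is a multiple of $\xi$. Finally, by Milman's theorem, $\xi$ is the limit of a sequence $(G_{\gamma_i})$.

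We first show that the tail of an end is carried, up to a small error, by nodes close to that end.

\begin{lemma}\label{lem:tail}
Let $O\subset\cM$ be an open neighborhood of an end $\xi$, and let $\delta>0$. There is a flow $\xi'$ which agrees with $\xi$ on $\{\gamma\colon G_\gamma\notin O\}$ and has the form $\xi'=\zeta+\delta\omega$, where $\zeta,\omega\in\cM$ and $\zeta$ is finitely supported.
\end{lemma}

\begin{proof}
We may assume that $0\notin O$. By Milman's theorem, $\xi$ is not in $D:=\cconv(\cM\setminus O)$. Fix $m$. In \eqref{eq:riesz}, use \eqref{eq:green} repeatedly to expand every term $G_\gamma$ with $\abs\gamma>m$ and $G_\gamma\in O$. This does not increase the sum of the coefficients of the $G_\gamma$. We arrive at
\[
\xi^n=\chi+(1-t)\zeta+t\omega,
\]
where $\chi$ is supported in $\{\gamma\colon\abs\gamma>m,\ G_\gamma\in O\}$, $t\in[0,1]$, $\omega\in D$, and $\zeta\in\cM$ is supported in $\{\abs\gamma\leq m\}$. By compactness, $\xi$ itself has a decomposition $\chi_m+(1-t_m)\zeta_m+t_m\omega_m$ of this kind.

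Clearly $\chi_m\to0$ as $m\to\infty$. If $(t_m)$ had a positive cluster point, the extremality of $\xi$ would give $\xi\in D$. So $t_m\to0$, and we take $\xi':=\xi-\chi_m$ with $m$ large.
\end{proof}

\begin{lemma}\label{lem:ends}
To every end $\xi$ one can assign $a(\xi),a'(\xi)\in K$ and integers $m_g(\xi)$, $g\in\N$, with the following properties:
\begin{enumerate}
\item\label{item:limit} if $G_{\gamma_i}\to\xi$ and $n_i:=\abs{\gamma_i}$, then $a_{n_i}\to a(\xi)$ and $a_{n_i}'\to a'(\xi)$, and for all $g$ and $m\geq m_g(\xi)$ the integer $n_i$ is eventually $(g,m)$-good;
\item\label{item:separate} if two ends satisfy $a(\xi_1)=a(\xi_2)$, then $\xi_2=\xi_1$ or $\xi_2=\check\xi_1$.
\end{enumerate}
\end{lemma}

\begin{proof}
\ref{item:limit}. Since $\xi$ has infinite support, $n_i\to\infty$. Since $\mu(G_{\gamma_i})=\mu(\xi)=1$, Scheff\'e's lemma gives
\[
\sum_\beta\abs{G_{\gamma_i}(\beta)-\xi(\beta)}\kappa(\beta)\to0.
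\]
In view of \eqref{eq:remainder}, we can therefore pass to the limit in the formulas \eqref{eq:chain} for labels and prices. The limits are obtained by replacing $G_\gamma$ with $\xi$, so they depend only on $\xi$. Put $\nu:=\xi+\check\xi$.

First, the weights of $\lambda(\bw_{\gamma_i})=\lambda_{n_i}+\ell_{n_i}$ converge in $\ell_1$, and the limit weights of order $k$ add up to $\eta_k\nu(k)$. Given $g$, there is $k\geq g$ with $\nu(k)>0$, so some state of order $k$ has positive limit weight. Its date can be taken as $m_g(\xi)$.

Second, $\abs{\Lambda[\lambda(\br_\beta)]}\leq2\kappa(\beta)$ by \eqref{eq:remainder}, because the multiples of $q$ cancel. Hence $\Lambda[\lambda(\bw_{\gamma_i})]$, and with it $\Lambda[\lambda_{n_i}]$, converges uniformly on $K$ to a function
\begin{equation}\label{eq:limit}
a\longmapsto\tau q(a)+\sum_{k\geq1}8^{-k}\nu(k)a(k)+\Phi(a),\qquad\tau:=\sum_{k\geq1}8^{-k}\nu(k)>0.
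\end{equation}
Here $\Phi$ is the sum of a linear function with coefficients of modulus at most $16^{-k}$, and of the functions $\varphi_I$ multiplied by the non-negative limit weights. By \eqref{eq:eta}, $\frac12\tau q+\Phi$ is concave, and $\Phi$ is $3\cdot16^{-k}$-Lipschitz in the $k$-th coordinate. So the function \eqref{eq:limit} is strictly concave and has a unique maximum point $a(\xi)$. As $a_n$ maximizes $\Lambda[\lambda_n]$, we get $a_{n_i}\to a(\xi)$.

Third, uniform convergence shows that $H(\lambda_{n_i})$ converges, and hence so does $\theta_{n_i}$. Since $\hat p(\bw_{\gamma_i})=\theta_{n_i}a_{n_i}'$ converges coordinatewise, $a_{n_i}'$ has a limit $a'(\xi)$.

\ref{item:separate}. For large $k$, the number $b_k:=4^{-k}\nu(k)/(2\tau)$ lies in $[-1,1]$. Replacing the $k$-th coordinate of $a:=a(\xi)$ by $b_k$ increases the sum of the first two terms in \eqref{eq:limit} by $\tau2^{-k}(a(k)-b_k)^2$. It changes $\Phi$ by at most $3\cdot16^{-k}\abs{a(k)-b_k}$. By maximality,
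\[
\abs{2\cdot4^ka(k)-\nu(k)/\tau}\leq6\cdot2^{-k}/\tau.
\]
Thus if $a(\xi_1)=a(\xi_2)$, then, with the obvious notation, $\chi:=\nu_1/\tau_1-\nu_2/\tau_2$ belongs to $\ell_1(\Gamma)$ and satisfies $\chi Q=\chi$. Now $Q$ is a contraction on $\ell_1(\Gamma)$, and each $\delta_\gamma$ is annihilated by some power of $Q$. Hence $\chi=\chi Q^r\to0$, that is, $\chi=0$.

With $t:=\tau_2/\tau_1$, we obtain $\xi_2\leq t\xi_1+t\check\xi_1$, and so
\[
\xi_2\leq\min\{\xi_2,t\xi_1\}+\min\{\xi_2,t\check\xi_1\}.
\]
Apply $Q^r$ and let $r\to\infty$. The left side is unchanged. The two terms on the right decrease to limits which are $Q$-invariant by dominated convergence. One of these limits is non-zero. It is a multiple of $\xi_2$ and also a multiple of $\xi_1$ or $\check\xi_1$. As $\mu=1$ on ends, the conclusion follows.
\end{proof}

\section{The weak topology and the bidual}\label{section:weak}

We now use the flows of the side $-$ to study $X$. By Lemma~\ref{lem:norm}~\ref{item:letters}, $u$ is an affine continuous map from $\cM$ into $(X^*,w^*)$. Only the properties in Lemma~\ref{lem:norm} of the two norms will be needed, so the results below also hold with the sides, and the spaces $X$ and $Y$, exchanged.

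Let $\cF\subset X^*$ be the weak$^*$ closure of $\cN^-$. A letter of order $g$ is supported in $(g,\infty)$, and the number of non-empty members of a $g$-scattered family is bounded in terms of $g$. Passing to subsequences, we see that every element of $\cF$ either lies in $u(\cM)$ or is a finite sum
\begin{equation}\label{eq:closure}
\eps\sum_l\alpha_lS_l,\qquad\sum_l\alpha_l^2\leq1,\qquad S_l\in u(\cM),
\end{equation}
where the supports of the $S_l$ form a $g$-scattered family for some $g$.

Let $X_j$ be the completion of $c_{00}$ under the norm $\norm\cdot_j$ from \eqref{eq:aux}. Since $A_n\leq64$, each of these norms is equivalent to the supremum over $\cF$. By Lemma~\ref{lem:norm}~\ref{item:equivalent}, the formal identities $J_j\colon X\to X_j$ define an isomorphic embedding
\begin{equation}\label{eq:embedding}
J\colon X\to\Big(\bigoplus_{j\in\Z}X_j\Big)_{\ell_2}.
\end{equation}

\begin{lemma}\label{lem:test}
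Let $(z_k)$ be a bounded sequence in $X$. If $u(\xi)(z_k)$ converges for every extreme point $\xi$ of $\cM$, then $(z_k)$ is weakly Cauchy. If all the limits are zero, then $(z_k)$ is weakly null.
\end{lemma}

\begin{proof}
By Choquet's theorem and dominated convergence, the assumption extends to all flows. By \eqref{eq:closure}, $(z_k)$ then converges pointwise on $\cF$. As $X_j$ embeds into $C(\cF)$, each sequence $(J_jz_k)_k$ is weakly Cauchy, respectively weakly null. For bounded sequences in an $\ell_2$-sum, both properties can be checked coordinatewise.
\end{proof}

\begin{proposition}\label{prop:DD2P}
The spaces $X$ and $Y$ have the DD2P.
\end{proposition}

\begin{proof}
Fix $m$ and $i$. If $\abs\gamma\in\N_{m,i}$, then $Q(\gamma,\beta)=0$ unless $\abs\beta\leq m<\min\N_{m,i}$. So induction in \eqref{eq:green} gives
\[
\sum_{n\in\N_{m,i}}\big(\xi(n)+\xi(-n)\big)\leq1
\]
for every $\xi=G_\gamma$, and hence for every flow on either side. The sequence $(e_n)_{n\in\N_{m,i}}$ is bounded in $X$ and in $Y$ by Lemma~\ref{lem:norm}~\ref{item:flat}. By Lemma~\ref{lem:test}, it is weakly null in both spaces.

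Thus, along $\N_{m,i}$, the vectors $x_{m,i}+e_n$ and $f_{m,i}-2e_n$ converge weakly to $x_{m,i}$ and $f_{m,i}$, and their norms tend to $1$. Furthermore,
\[
\norm{e_n}\geq\frac2{\norm{f_{m,i}-2e_n}_*}\to2\quad\text{and}\quad\norm{2e_n}_*\geq\frac2{\norm{x_{m,i}+e_n}}\to2.
\]
So $x_{m,i}$ and $f_{m,i}$ are super $\Delta$-points. These points are dense in $S_X$ and $S_Y$ respectively, and the set of super $\Delta$-points of a Banach space is norm closed.
\end{proof}

The results of Section~\ref{section:ends} give the upper $\ell_2$-estimate announced in the introduction.

\begin{lemma}\label{lem:bessel}
Let $\xi_1,\dots,\xi_M$ be ends such that $\xi_l\notin\{\xi_j,\check\xi_j\}$ for $l\neq j$. If $\sum\alpha_l^2\leq1$, then
\[
\dist\Big(\sum_l\alpha_lu(\xi_l),Y\Big)\leq2000.
\]
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:ends}~\ref{item:separate}, there is $g$ such that the points $a(\xi_l)$ have mutual $d_g$-distances greater than $2^{-g}$. Let $m:=\max_lm_g(\xi_l)$. By Lemma~\ref{lem:ends}~\ref{item:limit}, there are open neighborhoods $O_l$ of $\xi_l$ such that the sets $D_l:=\{\abs\gamma\colon G_\gamma\in O_l\}$ form a $g$-scattered family and consist of $(g,m)$-good integers.

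Let $\delta>0$, take $\xi_l'$ from Lemma~\ref{lem:tail}, and put $h_l:=u(\xi_l)-u(\xi_l')$. Then $h_l$ is supported in $D_l$, and $P_nh_l\in2U_n$. So $\frac\eps2\sum\alpha_lP_nh_l$ is a letter for every $n$, and therefore $\norm{\sum\alpha_lh_l}\leq10/\eps=2000$. Since $u(\xi_l)-h_l\in Y+\delta u(\cM)$, it remains to let $\delta\to0$.
\end{proof}

\begin{lemma}\label{lem:l1}
Every element of $X^{**}$ is the weak$^*$ limit of a sequence in $X$.
\end{lemma}

\begin{proof}
By the Odell--Rosenthal theorem \cite{OR}, this holds in every separable space not containing $\ell_1$. Suppose that $X$ contains $\ell_1$. Then some normalized block sequence $(z_k)$ has no weakly Cauchy subsequence. Note that $(z_k)$ tends to zero pointwise on $Y$.

Given $\delta>0$, every subsequence has a further subsequence along which, for each end $\xi$, either $u(\xi)(z_k)$ converges or $\limsup\abs{u(\xi)(z_k)}\leq\delta$. Otherwise we could successively choose ends $\xi_1,\dots,\xi_M$ as in Lemma~\ref{lem:bessel}, and nested subsequences, such that each $u(\xi_l)(z_k)$ has a limit of modulus greater than $\delta$. This would give $\delta\sqrt M\leq2000$ for all $M$.

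A diagonal argument now yields a subsequence along which $u(\xi)(z_k)$ converges for all ends. The other extreme points of $\cM$ are mapped into $Y$ by $u$. By Lemma~\ref{lem:test} this subsequence is weakly Cauchy, a contradiction.
\end{proof}

By Lemma~\ref{lem:l1} and dominated convergence, elements of $X^{**}$ commute with taking weak$^*$ barycenters of probability measures on weak$^*$ compact subsets of $X^*$.

Let $\cE$ be the set of ends and $Y^\perp\subset X^{**}$ the annihilator of $Y$. By Lemma~\ref{lem:bessel}, and since $u(\check\xi)=-u(\xi)$, the formula
\[
(Tz)(\xi):=z(u(\xi))
\]
defines a bounded operator $T\colon Y^\perp\to\ell_2(\cE)$. For $S\in u(\cM)$, let $\cE(S)$ be the set of ends $\xi$ such that $a(\xi)$ lies in the closure of $\{a_n\colon n\in\supp S\}$.

\begin{lemma}\label{lem:local}
If $z\in Y^\perp$ and $S\in u(\cM)$, then $\abs{z(S)}^2\leq\sum_{\xi\in\cE(S)}\abs{(Tz)(\xi)}^2$.
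\end{lemma}

\begin{proof}
The function $\mu$ is lower semicontinuous on $\cM$, so we can choose a flow $\zeta$ with $u(\zeta)=S$ for which $\mu(\zeta)$ is minimal. Let $\pi$ be a probability measure on the extreme points of $\cM$ with barycenter $\zeta$. On the extreme points, $z\circ u$ vanishes outside a countable set of ends. Hence
\[
z(S)=\int z(u(\xi))\,d\pi(\xi)=\sum_{\xi\in\cE}\pi(\{\xi\})(Tz)(\xi).
\]
It suffices to prove that every end $\xi$ with $t:=\pi(\{\xi\})>0$ belongs to $\cE(S)$.

Suppose not. By Lemma~\ref{lem:ends}~\ref{item:limit}, $\xi$ has an open neighborhood $O$ such that $G_\gamma\in O$ implies $\abs\gamma\notin\supp S$. For such $\gamma$ we have $t\xi(\gamma)\leq\zeta(\gamma)=\check\zeta(\gamma)$. Given $\delta>0$, Lemma~\ref{lem:tail} therefore provides a flow $\omega$ such that
\[
t\xi\leq\check\zeta+\delta\omega
\]
outside a finite set. The left side is $Q$-invariant, and $Q$ does not increase the right side. So the inequality extends to all of $\Gamma$ by downward induction on $\abs\gamma$. Letting $\delta\to0$, we get $t\check\xi\leq\zeta$. Since also $t\xi\leq\zeta$, the function $\zeta-\frac t2(\xi+\check\xi)$ is a flow. Its image under $u$ is $S$, and this contradicts the minimality of $\mu(\zeta)$.
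\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
In view of Proposition~\ref{prop:DD2P}, it remains to prove the statements about reflexivity. Let $z\in Y^\perp$. For a sum as in \eqref{eq:closure}, the sets $\cE(S_l)$ are pairwise disjoint. So Lemma~\ref{lem:local} and the Cauchy--Schwarz inequality give
\[
\abs{z(h)}\leq\norm{Tz}_{\ell_2(\cE)}\quad\text{for all }h\in\cF.
\]
Taking barycenters extends this inequality to the weak$^*$ closed convex hull of $\cF$, which contains a positive multiple of $J_j^*(B_{X_j^*})$. Hence, for each $j$, the norm of $J_j^{**}z$ is bounded by a constant multiple of the norm of $Tz$. Thus the restriction of $J_j^{**}$ to $Y^\perp$ factors through a Hilbert space, and is weakly compact.

A bounded subset of an $\ell_2$-sum is relatively weakly compact if all of its coordinate projections are. Therefore $J^{**}$ is weakly compact on $Y^\perp$. It is also an isomorphic embedding by \eqref{eq:embedding}. So $Y^\perp=(X^*/Y)^*$ is reflexive, and hence so is $X^*/Y$. Exchanging the sides, we see that $Y^*/X$ is reflexive.

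Finally, restriction to $Y$ induces a surjection $X^{**}/X\to Y^*/X$ whose kernel is the image of $Y^\perp$. As reflexivity is a three-space property, $X^{**}/X$ is reflexive.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:main}]
If $F$ is a closed subspace of a Banach space $E$, then $F^{**}/F$ embeds into $E^{**}/E$. Also, $E^{***}/E^*$ is isomorphic to $(E^{**}/E)^*$. So every closed subspace of $X,X^*,X^{**},\dots$ is coreflexive, whereas $c_0$ and $\ell_1$ are not. The dual of a space not containing $\ell_1$ is strongly regular \cite[Corollary~VI.18]{GGMS}. This applies to $X^*,X^{**},\dots$, and $X$ is strongly regular as a subspace of $X^{**}$.
\end{proof}

We close with two questions. The first is suggested by Proposition~\ref{prop:type}, which rules out non-trivial type.

\begin{question}
Is there a coreflexive Banach space of finite cotype with the DD2P?
\end{question}

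In Theorem~\ref{thm:main} we obtain the DD2P for the subspace $Y$ of $X^*$, but the proof does not give it for $X^*$ itself.

\begin{question}
If $E^*$ has the DLD2P, must $E$ contain $\ell_1$?
\end{question}

\end{document}
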